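\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\renewcommand\>{\rangle}
\newcommand\<{\langle}
\newcommand\NN{\mathbb{N}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\RR{\mathbb{R}}
\newcommand\sZ{\mathsf{Z}}
\newcommand\cG{\mathcal{G}}
\DeclareMathOperator\Betti{Betti}
\DeclareMathOperator\Ap{Ap}

\begin{document}

\title[Minimal presentations of shifted monoids]{The exact range of periodicity for minimal presentations of shifted monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Given $0<r_1<\cdots<r_k$, let $M_n$ be the numerical monoid generated by $n,n+r_1,\ldots,n+r_k$. For $n>r_k^2$, an explicit map is known to match the minimal presentations of $M_n$ with those of $M_{n+r_k}$. In this paper, we determine for every family exactly which $n$ have this property. We obtain a formula for the last exception, which is typically of order $r_k^{k/(k-1)}$. We also characterize the shifted families of affine monoids, in any dimension, whose minimal presentations are eventually periodic, and find the order of growth of the number of relations in all the others.
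\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The relations among the generators of a numerical monoid are recorded by its minimal presentations, known elsewhere as minimal binomial generating sets of a toric ideal or as Markov bases \cite{numerical,sturmfels}. They determine several invariants of non-unique factorization but are costly to compute when the generators are large. It is therefore useful to know when a presentation of one monoid can be converted into a presentation of another.

In this paper, we determine exactly when this happens for the shifted monoids
$$M_n=\<n,n+r_1,\ldots,n+r_k\>, \qquad 0<r_1<\cdots<r_k=r.$$
Conaway, Gotti, Horton, O'Neill, Pelayo, Williams and Wissman \cite[Theorem~4.9]{shift} proved that for $n>r^2$, the map
\begin{equation}\label{eq:phin}
\Phi_n(z,z')=(z+\ell e_0,\,z'+\ell e_k), \qquad \ell=|z|-|z'|\ge0,
\end{equation}
induces a bijection between the minimal presentations of $M_n$ and those of $M_{n+r}$. Our main result, Theorem~\ref{t:main}, replaces their hypothesis by a necessary and sufficient condition, valid for every $n\ge1$. We do not assume that $M_n$ is primitive or minimally generated.

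From Theorem~\ref{t:main} we obtain a formula for the largest $n$ at which the bijection fails (Corollary~\ref{c:threshold}). For $(r_1,r_2,r_3)=(6,9,20)$, the running example of \cite{shift}, it is $97$, whereas $r^2=400$. We also find its maximum for given $r$ and $k$ (Corollary~\ref{c:worst}), and show that for fixed $k$ its typical order is $r^{k/(k-1)}$ (Corollary~\ref{c:typical}). The earlier bounds in \cite{ko,shift,stamate,vu} are all sufficient conditions; see Remark~\ref{r:compare}.

Our argument does not depend on the dimension. O'Neill and White \cite{ow} gave two shifted families of $4$-generated submonoids of $\NN^2$, one with periodic minimal presentations and one with unboundedly many relations. Theorem~\ref{t:affine} classifies all shifted affine families. Periodicity holds precisely when the convex hull of the offsets has a chord in the direction of the shift whose endpoints together meet every facet. Otherwise the number of relations has order $n^g$ for an explicit $g\ge1$.

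\section{Background}\label{sec:background}

In this section, we recall how presentations are read from factorization graphs, in a setting that covers both numerical and affine monoids. Every monoid comes with a list of generators, not necessarily minimal, to which factorizations refer. We write $e_0,\ldots,e_k$ for the standard basis of $\NN^{k+1}$ and $|z|$ for the coordinate sum of $z$.

Fix nonzero integer vectors $a_0,\ldots,a_k$ spanning a pointed cone $C$, and let $A$ and $G$ be the monoid and the group they generate. For $z\in\NN^{k+1}$, let $\deg z=\sum z_ia_i$, and let $\sZ(p)$ be the set of $z$ of degree $p$. For $a\in A$, put $A_a=A+\ZZ a$.

\begin{defn}
For $v\in G$ with $\RR v\cap C=\{0\}$, let $K_v$ be the congruence on $\NN^{k+1}$ that relates $z$ and $z'$ when $\deg z-\deg z'\in\ZZ v$. A \emph{presentation} of $K_v$ is a set of unordered pairs generating it as a congruence, and it is \emph{minimal} if no proper subset does so. Presentations of $K_0$ are called presentations of $A$.

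The \emph{factorization graph} $\nabla_X$ of a class $X$ of $K_v$ joins two members of $X$ when their supports meet. We write $\Betti(A)$ for the finite set of $b\in A$ with $\nabla_{\sZ(b)}$ disconnected.
\end{defn}

Some integer linear form vanishes on $v$ and is positive on each $a_i$. The classes of $K_v$ are therefore finite, and we can induct on the value of this form. The next lemma is well known \cite[Chapter~7]{numerical}.

\begin{lemma}\label{l:graph}
A set $\rho\subset K_v$ is a presentation if and only if each $\nabla_X$ becomes connected once the pairs of $\rho$ lying in $X$ are added as edges. It is a minimal presentation if and only if, for each $X$, these pairs form a spanning tree on the components of $\nabla_X$.
\end{lemma}

\begin{proof}
A translate of a pair by a nonzero vector is an edge of a factorization graph. Conversely, each edge is such a translate of a pair from a smaller class, so the first claim follows by induction. The second follows from the first.
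\end{proof}

\begin{defn}
Suppose $v\ne0$. The \emph{levels} of a class of $K_v$ are the degrees of its members, ordered so that $p<p+v$. A pair $(z,z')\in K_v$, written with its higher member first, has \emph{height} $h$ if $\deg z-\deg z'=hv$. Two levels $p,q$ \emph{share a generator} if $p-a_i$ and $q-a_i$ lie in $A$ for some $i$, that is, if an edge of the factorization graph joins them.
\end{defn}

\subsection*{Notation}
Fix nonzero $y,y'\in\NN^{k+1}$, with degrees $u$ and $u'$. Fix $v\in G$, let $v^+=v+u-u'$, and assume that $v$ and $v^+$ each span a line meeting $C$ only in $0$. Define
$$\Phi\colon K_v\to K_{v^+},\qquad \Phi(z,z')=(z+hy,\,z'+hy'),$$
where $h$ is the height of $(z,z')$. This map preserves height and is injective. The setting is symmetric under negating $v$ and exchanging $y$ with $y'$.

For the numerical monoids $M_n$, we let $r_0=0$ and use the notation
$$a_i=(r_i,r-r_i),\qquad S=\<r_1,\ldots,r_k\>,\qquad T=\<r-r_0,\ldots,r-r_{k-1}\>,$$
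$$d=\gcd(r_1,\ldots,r_k),\qquad \delta=d/\gcd(d,n).$$
Here $G=\{(s,t): d\mid s,\ r\mid s+t\}$. Two vectors $z,z'$ factor the same element of $M_n$ exactly when $\deg z-\deg z'=(|z|-|z'|)(-n,n+r)$, which forces $\delta$ to divide $|z|-|z'|$. Thus, for
$$v=\delta(-n,n+r),\qquad y=\delta e_0,\qquad y'=\delta e_k,$$
the presentations of $K_v$ and $K_{v^+}$ are those of $M_n$ and $M_{n+r}$, and $\Phi$ is the map \eqref{eq:phin}.

For $X\in\{S,T\}$, let $\Ap(X)=\{x\in X:x-r\notin X\}$, and let $\mathsf m_X(x)$ and $\mathsf M_X(x)$ be the least and greatest factorization lengths of $x\in X$. We use the following observation from \cite{shift}. If $s+t=\ell r$, then deleting the coordinate $z_0$ identifies $\sZ(s,t)$ with the factorizations of $s$ in $S$ of length at most $\ell$. Likewise, deleting $z_k$ identifies it with the factorizations of $t$ in $T$ of length at most $\ell$.

\section{Saturated shifts}\label{sec:saturated}

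In this section, we prove Theorem~\ref{t:saturated}, which identifies the only obstruction to generating $K_{v^+}$ from the image of $\Phi$. It is phrased in terms of the pairs of degrees that become levels after sufficiently many shifts.

\begin{defn}\label{d:link}
A \emph{$v$-link} of height $h\ge1$ is a pair $(p,q)\in A_{u'}\times A_u$ with $q-p=hv$. It is \emph{essential} if $(p-a_i,q-a_i)$ is not a $v$-link for any $i$, and $p+jv\notin A_{u+u'}$ for $0<j<h$. We say $v$ is \emph{saturated} if both ends of every $v$-link lie in $A$.
\end{defn}

Any two levels of a class form a link. Also, since $A_{u+u'}=A+\ZZ u+\ZZ u'$, the map
\begin{equation}\label{eq:links}
(p,q)\mapsto(p+hu',\,q+hu)
\end{equation}
is a bijection from the $v$-links of height $h$ to the $v^+$-links of height $h$, and it matches the essential ones.

The following property is a form of \cite[Theorem~3.4]{shift} and of the double cone structure in \cite{vu}, both of which were established for large shifts.
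\begin{enumerate}
\item[$(\star)$] In each class of $K_{v^+}$, every level but the highest lies in $u'+A$, and every level but the lowest lies in $u+A$.
\end{enumerate}

\begin{lemma}\label{l:basic}
\mbox{}
\begin{enumerate}[(a)]
\item If $v$ is saturated, then $v^+$ is saturated and $(\star)$ holds.
\item If $v$ is saturated, then the essential $v$-links are the pairs of consecutive levels of $K_v$ that share no generator.
\item If $(\star)$ holds, then two consecutive levels of $K_{v^+}$ that share no generator are the only levels of their class.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate from \eqref{eq:links}. For (b), it suffices to show that if $(p,q)$ is a link of height $h$ and $x=p+jv\in A_{u+u'}$ with $0<j<h$, then $x\in A$. For large $N$, the pair $(p+Nu',x+Nu')$ is a link, so $x+Nu'\in A$. Hence $x\in A_{u'}$, so $(x,q)$ is a link and $x\in A$.

For (c), in a class with three or more levels, any two consecutive levels both lie in $u'+A$ or both lie in $u+A$. They share a generator because $y,y'\ne0$.
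\end{proof}

\begin{thm}\label{t:saturated}
The set $\Phi(K_v)$ generates $K_{v^+}$ if and only if $v$ is saturated.
\end{thm}

\begin{proof}
If $v$ is saturated, then by \eqref{eq:links} any two levels of a class of $K_{v^+}$ are joined by a pair in $\Phi(K_v)$. This set also contains $K_0$, so it generates $K_{v^+}$. Conversely, suppose $\Phi(K_v)$ generates $K_{v^+}$.

We first prove $(\star)$ by induction on the class. In a class with at least two levels, every level is touched by a translate of a pair of positive height from $\Phi(K_v)$. It lies in $u+A$ if it is the upper end of that translate, and in $u'+A$ if it is the lower end. In particular, the highest level $q$ lies in $u+A$. Let $p<q$ be a level, and suppose $p\in u+A$. Then $p-u<q-u$ are levels of a smaller class, so $p-u\in u'+A$. Thus $p\in u'+A$ in either case. The other half of $(\star)$ is symmetric.

Next, we show that both ends of any $v^+$-link $(p,q)$ lie in $A$. Suppose first that $p\in A$, and take the least $N\ge0$ with $q+Nu\in A$. If $N>0$, then $(\star)$ applied to the levels $p+Nu<q+Nu$ contradicts minimality. So $q\in A$. In general, take the least $N\ge0$ with $p+Nu'\in A$. The case just treated gives $q+Nu'\in A$, and $(\star)$ again forces $N=0$.

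By \eqref{eq:links}, it remains to show that each $v^+$-link $(p,q)$ of height $h$ has $p-hu'\in A$ and $q-hu\in A$. We induct on $h$. Suppose some level $x=p+jv^+$ has $0<j<h$. Induction applied to $(x,q)$ gives $x-(h-j)u'\in A$. Then $(p-(h-j)u',\,x-(h-j)u')$ is a link of height $j$, so $p-hu'\in A$. By symmetry, $q-hu\in A$.

Otherwise, $p$ and $q$ are consecutive. Subtracting a shared generator keeps them consecutive, so we may assume they share none. By Lemma~\ref{l:basic}(c), they are the only levels of their class, and no edge joins them. Lemma~\ref{l:graph} then gives a pair in $\Phi(K_v)$ with degrees $q$ and $p$, which proves the claim.
\end{proof}

\section{Minimal presentations}\label{sec:minpres}

We now determine which sets $\Phi$ sends to minimal presentations (Theorem~\ref{t:general}), and then make the answer explicit for numerical monoids (Theorem~\ref{t:main}).

\begin{defn}\label{d:standard}
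Suppose $v$ is saturated. A subset of $K_v$ is \emph{standard} if it consists of a minimal presentation of $A$ and one pair from $\sZ(q)\times\sZ(p)$ for each essential link $(p,q)$. We say $v$ is \emph{separated} if
\begin{enumerate}[(i)]
\item each $b\in\Betti(A)$ is the only level of its class in $K_v$, and
\item the ends of each essential link are the only levels of their class.
\end{enumerate}
\end{defn}

By Lemma~\ref{l:basic}(b), any two consecutive levels are obtained by adding an element of $A$ to both ends of an essential link. So every standard set is a presentation of $K_v$, though possibly not a minimal one.

\begin{thm}\label{t:general}
\mbox{}
\begin{enumerate}[(a)]
\item For $\rho\subset K_v$, the set $\Phi(\rho)$ is a minimal presentation of $K_{v^+}$ if and only if $v$ is saturated and $\rho$ is standard.
\item The map $\Phi$ sends every minimal presentation of $K_v$ to a minimal presentation of $K_{v^+}$ if and only if $v$ is saturated and separated. In this case, so is $v^+$, and the minimal presentations of $K_v$ are the standard sets.
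\item The map $\Phi$ induces a bijection on minimal presentations if and only if $v$ is saturated and separated and every essential link $(p,q)$, of height $h$, satisfies
$$\sZ(p+hu')=\sZ(p)+hy'\qquad\text{and}\qquad \sZ(q+hu)=\sZ(q)+hy.$$
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{t:saturated}, we may assume throughout that $v$ is saturated.

(a) If $\rho$ is standard, then $\Phi(\rho)$ is standard for $v^+$, and hence is a presentation. Since $\Phi$ is injective and no standard set properly contains another, it suffices to show that $\rho$ contains a standard set whenever $\Phi(\rho)$ is a presentation.

By Lemma~\ref{l:basic}, the ends of an essential $v^+$-link are the only levels of their class, and no edge joins them. So a pair of $\Phi(\rho)$ joins them, and its preimage joins the ends of the corresponding essential $v$-link.

Now fix $b\in A$, let $X$ be the class of $K_{v^+}$ containing $\sZ(b)$, and let $\Gamma$ be the connected graph obtained by adding to $\nabla_X$ the pairs of $\Phi(\rho)$ in $X$. We claim that at most one component of $\nabla_{\sZ(b)}$ has neighbors in $\Gamma$ at other levels. Suppose $z\in\sZ(b)$ has a neighbor at a higher level. If they form a pair of $\Phi(\rho)$, then $z\ge y'$. If their supports share an index $i$, then $b-a_i$ is not the highest level of its class, so by $(\star)$ some factorization of $b$ is at least $e_i+y'$. In both cases, $z$ lies in the component containing all factorizations of $b$ that are at least $y'$. The same holds for lower levels, with $y$ in place of $y'$. If $X$ has levels both above and below $b$, then $b$ and the lower levels lie in $u'+A$, so $b-u'$ is not the lowest level of its class. Thus $b\in u+u'+A$, and the two components coincide. This proves the claim.

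It follows that the pairs of $\Phi(\rho)$ within $\sZ(b)$ connect all components of $\nabla_{\sZ(b)}$. These pairs have height $0$ and belong to $\rho$, so $\rho$ contains a presentation of $A$.

(b) By (a), we must show that every minimal presentation of $K_v$ is standard if and only if $v$ is separated. Given any member $z$ of a class $X$, Lemma~\ref{l:graph} provides a minimal presentation all of whose pairs in $X$ involve $z$. If (i) or (ii) fails, choose $z$ in an extra level. The resulting presentation has no pair within $\sZ(b)$, or none in $\sZ(q)\times\sZ(p)$, so it is not standard.

Conversely, suppose $v$ is separated. In a class with several levels, each level is connected by (i), and consecutive levels are joined by an edge unless they form an essential link. So by (i) and (ii), the disconnected classes are the sets $\sZ(b)$ for $b\in\Betti(A)$ and the sets $\sZ(p)\cup\sZ(q)$ for essential $(p,q)$, the latter having two components. By Lemma~\ref{l:graph}, the minimal presentations are exactly the standard sets.

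In this case, $v^+$ is saturated and satisfies (ii) by Lemma~\ref{l:basic}. If $b\in\Betti(A)$ were the lower end of a $v^+$-link, then $b=p+hu'$ for a $v$-link $(p,q)$, and $q+hu'$ would be a second level in the $K_v$-class of $b$. Upper ends are symmetric, so $v^+$ satisfies (i).

(c) By (b), we may assume that the minimal presentations on both sides are the standard sets. The map $\Phi$ fixes pairs of height $0$ and embeds $\sZ(q)\times\sZ(p)$ in $\sZ(q+hu)\times\sZ(p+hu')$. It is bijective on standard sets exactly when these embeddings are onto for all essential links.
\end{proof}

We return to $M_n$. Let $\cG_n$ be the set of $(s,t)\in S\times T$ such that $r$ divides $s+t+\delta n$ and $(s,t)-a_i\notin S\times T$ for every $i$. Taking $i=0$ and $i=k$ shows $\cG_n\subset\Ap(S)\times\Ap(T)$. So $\cG_n$ has at most $r/d$ elements, and it depends only on $n$ modulo $r$.

\begin{thm}\label{t:main}
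Fix $n\ge1$. Write $\ell=(s+t+\delta n)/r$ for $(s,t)\in\cG_n$, and consider the following conditions.
\begin{enumerate}[(I)]
\item Each $(s,t)\in\cG_n$ has $\mathsf m_T(t)\le\ell$ and $\mathsf m_S(s)\le\ell+\delta$.
\item Each $(s,t)\in\cG_n\cup\Betti(A)$ has $s-\delta n\notin S$ and $t-\delta(n+r)\notin T$.
\item For each $(s,t)\in\cG_n$, no factorization of $t$ in $T$ has length in $(\ell,\ell+\delta]$, and no factorization of $s$ in $S$ has length in $(\ell+\delta,\ell+2\delta]$.
\end{enumerate}
Then the map $\Phi_n$
\begin{enumerate}[(a)]
\item sends some presentation of $M_n$ to a minimal presentation of $M_{n+r}$ if and only if {\rm(I)} holds;
\item sends every minimal presentation of $M_n$ to a minimal presentation of $M_{n+r}$ if and only if {\rm(I)} and {\rm(II)} hold;
\item induces a bijection between the minimal presentations of $M_n$ and those of $M_{n+r}$ if and only if {\rm(I)}, {\rm(II)} and {\rm(III)} hold.
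\end{enumerate}
If the statement in {\rm(a)} or {\rm(b)} holds for $n$, then it holds for $n+r$.
\end{thm}

\begin{proof}
Here $A_u=\{(s,t)\in G:s\in S\}$, $A_{u'}=\{(s,t)\in G:t\in T\}$ and $A_{u+u'}=G$. So the links of height $h$ are the pairs
$$p=(s+h\delta n,\,t),\qquad q=(s,\,t+h\delta(n+r))$$
with $s\in S$, $t\in T$ and $r\mid s+t+h\delta n$. Such a link is essential exactly when $h=1$ and $(s,t)\in\cG_n$. In that case, the factorizations of $p$ and $q$ have lengths $\ell$ and $\ell+\delta$, so (I) says that the ends of all essential links lie in $A$.

Assume (I). Every link of height $1$ is a translate of an essential link by an element of $A$, so its ends lie in $A$. Taking $s=0$, and then $t=0$, gives $\delta n\in S$ and $\delta(n+r)\in T$. Consequently, each end of any link is also an end of a link of height $1$. Thus (I) is equivalent to saturation.

Still assuming (I), a level $(s,t)$ has a level above it exactly when $s-h\delta n\in S$ for some $h\ge1$, or equivalently $s-\delta n\in S$. Likewise, it has a level below it exactly when $t-\delta(n+r)\in T$. So (II) is equivalent to separation.

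Finally, $\sZ(p+\delta a_k)=\sZ(p)+\delta e_k$ says that each factorization of $t$ of length at most $\ell+\delta$ has length at most $\ell$. The corresponding equality for $q$ gives the other half of (III). Now apply Theorem~\ref{t:general} and Lemma~\ref{l:basic}(a).
\end{proof}

\begin{example}\label{e:gap}
Unlike (a) and (b), the statement in (c) can hold for $n$ and fail for $n+r$. Let $(r_1,r_2,r_3)=(4,6,7)$, so that $T=\<7,3,1\>$. Then
$$\Betti(A)=\{(12,9),(14,7),(18,3)\},\qquad \cG_{22}=\cG_{29}=\{(0,6),(4,2),(6,0)\}.$$
The factorization lengths of $6\in T$ are $2$, $4$ and $6$. All three conditions hold for $n=22$, where $\ell=4$, but (III) fails for $n=29$, where $\ell=5$. Indeed, the relation $7\cdot36=6\cdot42$ of $M_{36}$ is not in the image of $\Phi_{29}$.
\end{example}

\begin{remark}\label{r:compare}
The results closest to Theorem~\ref{t:main} are the following.
\begin{enumerate}[(a)]
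\item Vu \cite{vu} proved that all Betti numbers of $M_n$ are periodic beyond an explicit bound, and the bound for one step of that proof was lowered in \cite{ggg}, which also uses the Ap\'ery sets of $S$ and $T$. The map $\Phi_n$ and the bound $r^2$ are from \cite{shift}. For $k=2$, Stamate \cite{stamate} gave a better bound, which we recover in Example~\ref{e:thresholds}. We do not treat higher Betti numbers.
\item Kerstetter and O'Neill \cite{ko} extended the periodicity of minimal presentations to families with generators $w_in+r_i$, again under a sufficient lower bound on $n$. Theorem~\ref{t:general} gives necessary and sufficient conditions there as well: take $a_i=(w_i,r_i)$, and support $y$ and $y'$ on a generator of each extreme ray of $C$.
\end{enumerate}
\end{remark}

\section{Applications to thresholds}\label{sec:thresholds}

In this section, we locate the last exception to periodicity. Assume $k\ge2$, so that $\Betti(A)$ is nonempty. Let $N_1$ and $N_2$ be the largest $n$ for which the statements in Theorem~\ref{t:main}(b) and (c), respectively, fail. For $X\in\{S,T\}$, put
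$$\mu_X=\max_{x\in\Ap(X)}\big(r\,\mathsf m_X(x)-x\big),\qquad \nu_X=\max_{x\in\Ap(X)}\big(r\,\mathsf M_X(x)-x\big),$$
and let
$$\mu=\max\{\mu_T,\mu_S-r\},\qquad \nu=\max\{\nu_T,\nu_S-r\},\qquad \beta=\max_{(s,t)\in\Betti(A)}\max\{s,t-r\}.$$
Lastly, let $\eta$ be the largest $n$ for which an element of $\cG_n$ violates (II), or $0$ if there is none.

\begin{cor}\label{c:threshold}
We have
$$N_1=\max\{\beta,\eta,\mu-r\}\qquad\text{and}\qquad N_2=\max\{\beta,\eta,\nu-r\}.$$
Moreover, $\eta\le\max\{\max\Ap(S),\max\Ap(T)-r\}\le\mu$ and $\beta<\mu+r$. In particular, $|N_1-\mu|\le r$ and $|N_2-\nu|\le r$.
\end{cor}

\begin{proof}
If (I) fails at $(s,t)$, then $\ell+1\le\mathsf m_T(t)$ or $\ell+\delta+1\le\mathsf m_S(s)$. Multiplying by $r$ gives $\delta n\le\mu_T-r$ or $\delta(n+r)\le\mu_S-r$, so $n\le\mu-r$. In the same way, a failure of (III) gives $n\le\nu-r$. A failure of (II) at a Betti element gives $n\le\beta$.

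Conversely, $\beta$, $\mu-r$ and $\nu-r$ are multiples of $d$, so $\delta=1$ when $n$ is one of them. Condition (II) fails for $n=\beta$ because $0\in S\cap T$. If $n=r\,\mathsf m_T(t)-t-r\ge1$ with $t\in\Ap(T)$, then $(0,t)\in\cG_n$ and $\mathsf m_T(t)=\ell+1$. If $n=r\,\mathsf m_S(s)-s-2r\ge1$ with $s\in\Ap(S)$, then $(s,0)\in\cG_n$ and $\mathsf m_S(s)=\ell+2$. In both cases (I) fails, and replacing $\mathsf m$ by $\mathsf M$ makes (III) fail. As $\mu\le\nu$, both formulas follow.

For the inequalities, we claim that
\begin{equation}\label{eq:deep}
t\in T,\quad r\mid s+t,\quad s>\mu_T-r\qquad\Longrightarrow\qquad(s,t)\in A.
\end{equation}
Indeed, take $t_0\in\Ap(T)$ congruent to $t$ modulo $r$, and let $s_0=r\,\mathsf m_T(t_0)-t_0$. Then $(s_0,t_0)\in A$ and $s_0\le s$, and $(s,t)$ is obtained by adding copies of $a_0$ and $a_k$.

For $s\in\Ap(S)$, no pair $(s-r,t)$ lies in $A$, so \eqref{eq:deep} gives $s\le\mu_T$. Symmetrically, $\max\Ap(T)\le\mu_S$. Since $\cG_n\subset\Ap(S)\times\Ap(T)$, this bounds $\eta$.

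Finally, let $b=(s,t)\in\Betti(A)$. Some component of $\nabla_{\sZ(b)}$ avoids the index $k$. If $i$ is an index used in that component, then $b-a_i\in A$ and $b-a_i-a_k\notin A$. By \eqref{eq:deep}, $s\le\mu_T+r_i<\mu_T+r$. Symmetrically, $t<\mu_S+r$.
\end{proof}

\begin{example}\label{e:thresholds}
None of the three terms in the formula for $N_2$ can be omitted.
\begin{enumerate}[(a)]
\item If $k=2$, then $\Betti(A)=\{(r/d)a_1\}$ and $\mu=\nu<\beta$. So
$$N_1=N_2=\max\{r_1r/d,\ (r-r_1)r/d-r\}.$$
This is the bound of \cite{stamate}, which is therefore exact for $\Phi_n$.
\item For $(6,9,20)$, the Betti elements of $A$ are $(18,42)$, $(60,80)$ and $(72,88)$. Also $\mu_T=\nu_T=63$ and $\mu_S=83$, while $\nu_S=137$ is attained at $63=9\cdot6+9$. Thus $N_1=72$ and $N_2=97$.
\item For $(10,15,18,27)$, one finds $\beta=54$ and $\nu-r=59$. However, $(86,0)\in\cG_{76}$ and $86-76\in S$, so $N_2=\eta\ge76$.
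\end{enumerate}
\end{example}

\begin{cor}\label{c:worst}
For fixed $r\ge k\ge2$, the largest possible values of $N_1$ and $N_2$ are $(r-1)(r-k+2)$ and $\max\{(r-1)(r-k+2),\,r^2-3r+1\}$, respectively.
\end{cor}

\begin{proof}
Consider a factorization of $x\in\Ap(X)$ of length $L\ge1$. Its $L+1$ partial sums are distinct elements of $\Ap(X)$, so $L\le r-1$. If the factorization is shortest, then only one partial sum is a generator, while $\Ap(X)$ contains all $k-1$ generators below $r$. So in that case $L\le r-k+1$. Since $rL-x\le(r-1)L$, we get $\mu\le(r-1)(r-k+1)$ and $\nu\le(r-1)^2$. Corollary~\ref{c:threshold} now gives the upper bounds.

For $(r_1,\ldots,r_k)=(1,\ldots,k-2,r-1,r)$, the element $(r-k+2)a_{k-1}$ has exactly one other factorization, namely $e_{k-2}+(r-k+1)e_k$. So $\beta\ge(r-1)(r-k+2)$. Also $\mathsf M_T(r-1)=r-1$, so $\nu\ge(r-1)^2$.
\end{proof}

For $k\ge3$, most families have a much smaller threshold. The exponent below is the one that governs typical Frobenius numbers \cite{marklof}.

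\begin{cor}\label{c:typical}
Fix $k\ge2$, and let $m=k-1$.
\begin{enumerate}[(a)]
\item If $d=1$, then $N_2\ge N_1\ge\frac r2\big((m!\,r)^{1/m}-k-2\big)$.
\item There is a constant $c_k$ such that, for all $r\ge k$ and $0<\varepsilon<1$, the proportion of tuples $0<r_1<\cdots<r_m<r$ with $N_2>k^2\varepsilon^{-2}r^{k/m}$ is at most $c_k\varepsilon$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) Let $L=\mathsf m_T(t)$ be maximal over $t\in\Ap(T)$. The $r$ elements of $\Ap(T)$ are factored using $m$ generators, so $r\le\binom{L+m}{m}\le(L+m)^m/m!$. Also $rL\le\mu_T+t\le\mu_T+\mu_S\le2\mu+r$. Hence $N_1\ge\mu-r\ge r(L-3)/2$, which gives the claim.

(b) Let $\mathbf r=(r_1,\ldots,r_m)$ and $\gamma=\varepsilon r^{-1/m}$. The lattice $\Lambda=\{x\in\ZZ^m:r\mid x\cdot\mathbf r\}$ has dual $\Lambda^*=\ZZ^m+\ZZ\mathbf r/r$. Suppose that $\varepsilon r\le r_i\le r-\varepsilon r$ for all $i\le m$, and that $\Lambda^*$ has no nonzero vector in $[-\gamma,\gamma]^m$. By \cite{ban}, the Euclidean covering radius of a lattice of rank $m$, multiplied by the length of a shortest nonzero dual vector, is at most $m/2$. So every coset of $\Lambda$ meets $[0,m/\gamma]^m$, and all elements of $\Ap(S)$ and $\Ap(T)$ are at most $rm^2/\gamma$. Their factorizations have length at most $m^2/(\gamma\varepsilon)$, so $N_2\le\nu+r\le k^2\varepsilon^{-2}r^{k/m}$.

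Now choose $\mathbf r$ uniformly modulo $r$. For each $0\le j<r$, the point $j\mathbf r/r$ is uniform in $(\frac1h\ZZ/\ZZ)^m$, where $h=r/\gcd(j,r)$. The cube $[-\gamma,\gamma]^m$ contains at most $(3h\gamma)^m$ nonzero points of $\frac1h\ZZ^m$, since it contains none when $h\gamma<1$. So the second supposition fails with probability at most $r(3\gamma)^m=(3\varepsilon)^m$. At most $2m\varepsilon r^m$ tuples with nonzero entries violate the first. There are $\binom{r-1}{m}\ge(r/2m)^m$ increasing tuples, and the claim follows.
\end{proof}

\section{Applications to affine monoids}\label{sec:affine}

In this section, we find all shifted affine families with periodic minimal presentations. Fix $r_0,\ldots,r_k\in\ZZ^D$ whose convex hull $P$ has dimension $D\ge1$, and fix a nonzero $w\in\ZZ^D$. For $n$ large enough that $-nw\notin P$, let
$$M_n=\<r_0+nw,\ldots,r_k+nw\>.$$
We now take $a_i=(1,r_i)$, $c=(1,0)$ and $\omega=(0,-w)$. The presentations of $M_n$ are those of $K_{v_n}$, where $v_n=\delta_n(c+n\omega)$ and $\delta_n$ is the least positive integer with $v_n\in G$. Note that $\delta_n\le[\ZZ^{D+1}:G]$. For each facet of $C$, fix an integer linear form $f$ that vanishes on it and is non-negative on $C$. The polyhedron
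$$\Pi=C\cap(C-\omega)=\{x: f(x)\ge\max(0,-f(\omega))\text{ for all }f\}$$
has recession cone $C$. Let $g$ be the largest dimension of a bounded face of $\Pi$.

The size of a minimal presentation of $M_n$ is eventually quasipolynomial by \cite{bgw}, and Theorem~\ref{t:affine} determines the degree. The idea of counting generators along bounded faces appears in the work of Bruns and Gubeladze \cite{bg} on divisorial ideals of normal monoids. We begin with two lemmas, the second of which adapts the usual argument for bounding Graver bases \cite[Chapter~4]{sturmfels}.

\begin{lemma}\label{l:deep}
For each $a\in A$, there is a constant $L$ with the following property. If $p\in A_a$, and $f(p)\ge L$ for every $f$ with $f(a)>0$, then $p\in a+A$.
\end{lemma}

\begin{proof}
Adding copies of $a$ to $p$ and removing them one at a time, we may assume $p\in A$. For $I\subset\{0,\ldots,k\}$, let $x_I=\sum_{i\in I}a_i$. Suppose $f(x_I)>0$ whenever $f(a)>0$. Then $Mx_I-a\in C$ for some $M\in\NN$, so $j(Mx_I-a)\in A$ for some $j\ge1$, and hence $jMx_I-a\in A$. Choose $M$ so that $Mx_I-a\in A$ for all such $I$, and choose $L>M\sum_if(a_i)$ for all $f$. If $z\in\sZ(p)$, then $I=\{i:z_i\ge M\}$ is such a set. So $p-a=(p-Mx_I)+(Mx_I-a)\in A$.
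\end{proof}

\begin{lemma}\label{l:height}
There is a constant $H\ge2$, depending only on $A$, such that consecutive levels of any $K_v$ differ by $hv$ with $h<H$.
\end{lemma}

\begin{proof}
Let $\Delta$ be a positive common multiple of the nonzero maximal minors of the matrix with columns $a_i$, and let $H=(k+2)\Delta$. Suppose $(z,z')$ has height $h\ge H$, and let $O$ be a closed orthant containing $z-z'$. The point $(z-z')/h$ lies in the polyhedron $\{x\in O:\sum x_ia_i=v\}$. So it is a convex combination of at most $k+2$ vertices plus an element of $O$. Some vertex $x$ has weight at least $1/(k+2)$, and then $z-z'-\Delta x\in O$. By Cramer's rule, $\Delta x$ is integral. Hence $z'+\Delta x\in\NN^{k+1}$, and its level lies strictly between those of $z'$ and $z$.
\end{proof}

\begin{thm}\label{t:affine}
\mbox{}
\begin{enumerate}[(a)]
\item As $n\to\infty$, the minimal presentations of $M_n$ have $\Theta(n^g)$ elements.
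\item We have $g=0$ if and only if there are distinct $\xi,\xi'\in P$, with $\xi'-\xi$ parallel to $w$, such that every facet of $P$ contains $\xi$ or $\xi'$.
\item If $g=0$, then there are $m\ge1$ and $y,y'\in\NN^{k+1}$ such that, for all large $n$, the map
$$(z,z')\mapsto(z+\ell y,\,z'+\ell y'),\qquad\ell=|z|-|z'|\ge0,$$
sends every minimal presentation of $M_n$ to a minimal presentation of $M_{n+m}$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Write $v=v_n$ and $n'=\delta_nn$. All implied constants are independent of $n$. Fix $x_0\in C$ with $x_0-h\delta_nc\in C$ for all $n$ and all $1\le h\le H$. For such $h$,
\begin{equation}\label{eq:approx}
p,\ p+hv\in C\qquad\Longrightarrow\qquad p+x_0\in hn'\,\Pi.
\end{equation}

By Lemma~\ref{l:height}, we obtain a presentation of $M_n$ from a minimal presentation of $A$ by adding one pair for any levels $p$ and $p+hv$ that share no generator, with $1\le h<H$. For such $p$, use \eqref{eq:approx} to write $p+x_0=x+\sum\theta_ia_i$, where $x$ lies in a bounded face of $hn'\Pi$ and each $\theta_i\ge0$. Both $f(p)$ and $f(p+hv)$ are at least $\theta_if(a_i)-O(1)$, for all $f$ and $i$. Since the two levels do not share $a_i$, Lemma~\ref{l:deep} forces $\theta_i=O(1)$. So $p$ lies within bounded distance of a bounded face of $hn'\Pi$, which leaves $O(n^g)$ choices.

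For the lower bound, let $E$ be a bounded face of $\Pi$ of dimension $g$. Choose a linear form $\lambda$ whose minimum $\lambda_0$ on $\Pi$ is attained exactly on $E$. As $E$ is bounded, $\lambda$ is positive on $C\setminus\{0\}$. Since $\pm\omega\notin C$, both $\Pi$ and $\Pi+\omega$ lie in $C\setminus\{0\}$, so $\lambda_0>0$ and $\lambda_0+\lambda(\omega)>0$.

Fix $x\in n'E$. Lemma~\ref{l:deep} with $a=\sum a_i$ shows that $A$ contains every element of $G$ on which all $f$ are large enough. So there is $p=x+O(1)$ with $p,p+v\in A$. If $p+2v\in C$, then \eqref{eq:approx} gives $n'\lambda_0\ge2n'\lambda_0-O(1)$. If $p-v\in C$, it gives $n'\lambda_0-n'\lambda(\omega)\ge2n'\lambda_0-O(1)$. Both are false for large $n$, so by convexity $p$ and $p+v$ are the only levels of their class.

Any presentation therefore contains a pair of height $1$ whose lower degree $p_0$ satisfies $p-p_0\in A$. By \eqref{eq:approx}, $\lambda(p_0)\ge n'\lambda_0-O(1)$. Hence $\lambda(p-p_0)=O(1)$, and $p_0=x+O(1)$. As $x\in n'E$ was arbitrary, the presentation has $\Omega(n^g)$ pairs.

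(b) A pointed polyhedron with at least two vertices has a bounded edge. So $g=0$ exactly when $\Pi=x'+C$ for some $x'$, that is, when $f(x')=\max(0,-f(\omega))$ for all $f$. Equivalently, $x'$ and $x=x'+\omega$ lie in $C$, and every $f$ vanishes on one of them. The points $x$ and $x'$ have the same positive first coordinate. Rescaling it to $1$ gives $\xi$ and $\xi'$, and this construction is reversible.

(c) The points $x$ and $x'$ above are rational, so we can choose $m\ge1$ with $u=mx$ and $u'=mx'$ in $A$. Take $y\in\sZ(u)$ and $y'\in\sZ(u')$. Since $m\omega=u-u'\in G$, we have $\delta_{n+m}=\delta_n$ and $v_{n+m}=v_n+\delta_n(u-u')$. The map in the statement is thus $\Phi$ for the vectors $\delta_ny$ and $\delta_ny'$.

Let $(p,q)$ be a $v_n$-link of height $h$. If $f(u')>0$, then $f(u)=0$ and $f(\omega)<0$. As $q\in A_u$, we have $f(q)\ge0$, and so for large $n$,
$$f(p)=f(q)-hf(v_n)\ge n|f(\omega)|-f(c).$$
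It follows that, once $n$ is large, $p\in A$ by Lemma~\ref{l:deep}, and $p\notin\Betti(A)$. The same holds for $q$ by symmetry. So $v_n$ is saturated and satisfies Definition~\ref{d:standard}(i) for all large $n$. Lemma~\ref{l:basic}, applied at $n-m$, gives Definition~\ref{d:standard}(ii). Now apply Theorem~\ref{t:general}(b).
\end{proof}

\begin{example}\label{e:affine}
If $P$ is a simplex, then $g=0$ for every $w$, as one sees by expanding $\omega$ along the extreme rays of $C$ and separating positive from negative coefficients. This includes the case $D=1$.

Suppose $D=2$. Every facet of $\Pi$ is unbounded, so $g\le1$. A point of a polygon lies on at most two edges. Hence the minimal presentations are eventually periodic if $P$ is a triangle, or a quadrilateral with a diagonal parallel to $w$, and their size grows linearly in every other case. The examples of \cite{ow} have $w=(1,1)$. The offsets $(0,0),(3,2),(4,3),(5,3)$ of the periodic family span a triangle. The offsets $(0,0),(1,3),(2,1),(2,4)$ of the unbounded family span a quadrilateral with no diagonal parallel to $w$.
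\end{example}

We close with a question that our results leave open. In the numerical case, Theorem~\ref{t:general}(a) shows that for $n>\max\{\mu,r\}$, a minimal presentation of $M_n$ has exactly $|\cG_n|$ more elements than one of $A$. The number of relations may nevertheless become periodic earlier, at a point where $\Phi_n$ does not yet relate the presentations.

\begin{prob}
For given $r_1<\cdots<r_k$, determine the largest $n$ for which the minimal presentations of $M_n$ and $M_{n+r_k}$ have different sizes.
\end{prob}

\end{document}
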